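\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bfH}{\mathbb{H}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\bfS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vn}{{\bf n}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Convex hypersurfaces of constant curvature]
{Convex Hypersurfaces of Constant Curvature in Hyperbolic Space:
Rough Boundaries and Nonuniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete strictly convex hypersurfaces with $f(\kappa)=\sigma$ in
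hyperbolic space spanning the boundary of a domain at infinity. We determine
exactly the pairs $(f,\sigma)$ for which every domain has a solution. For
general $f$ we prove existence over domains with Lipschitz constant $L$ when
$\sigma>L/\sqrt{1+L^2}$, the best range independent of the dimension. We also
show that uniqueness fails for smooth domains, in every dimension and for
every $\sigma\in(0,1)$, with suitable $f$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\bfR^n$, $n\geq2$, regarded as part of the ideal
boundary of the half-space $\bfH^{n+1}=\{(x,x_{n+1}):x_{n+1}>0\}$, and let
$0<\sigma<1$. This paper concerns complete locally strictly convex
hypersurfaces $\Sigma$ whose hyperbolic principal curvatures and asymptotic
boundary satisfy
\begin{equation}\label{P}
f(\kappa[\Sigma])=\sigma,\qquad \partial\Sigma=\partial\Omega.
\end{equation}
Throughout, $K$ is the positive cone of $\bfR^n$ and
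$f\in C^\infty(K)\cap C^0(\ol K)$ is a symmetric function such that
\begin{gather}
f_i>0 \text{ in } K,\qquad f\text{ is concave},\qquad
f=0\text{ on }\partial K,\label{f1}\\
f\text{ is homogeneous of degree one},\qquad f(1,\dots,1)=1.\label{f2}
\end{gather}
We write $H_k$ for the normalized elementary symmetric polynomials.

We first fix the notion of solution. A \emph{body} is a closed convex subset
$C$ of $\bfH^{n+1}$ with nonempty interior. It is \emph{regular} if
$\partial C$ is smooth with positive principal curvatures, and we then write
$f[C]=f(\kappa[\partial C])$. For $\Omega\neq\bfR^n$ put
$E=(\bfR^n\cup\{\infty\})\setminus\Omega$. A \emph{solution over $\Omega$} is
a regular body $C$, or its boundary $\Sigma$, with $f[C]=\sigma$ and ideal
boundary $\partial_\infty C=E$. For bounded $\Omega$ nothing is lost by this
definition. Indeed, by \cite[Theorem 1.1]{GSS} problem \eqref{P} reduces to
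graphs of positive functions $u$ vanishing on $\partial\Omega$. The epigraph
of such a $u$, extended by zero, is closed, connected and locally convex,
hence convex.

For Gauss curvature the problem goes back to Labourie \cite{La} and Rosenberg
and Spruck \cite{RS}. Guan, Spruck and Szapiel \cite[Theorem 1.2]{GSS} found a
solution with bounded principal curvatures when $\Omega$ is smooth and
bounded, $\sigma^2>\frac18$, and $f$ satisfies an additional growth condition.
Guan and Spruck \cite{GS} reached all $\sigma\in(0,1)$. Guan, Spruck and Xiao
\cite{GSX} removed the growth condition and required only a uniform exterior
ball condition on $\Omega$, and Smith \cite{Sm} later gave a geometric
existence proof. Jordan domains were treated for particular $f$, such as Gauss
curvature with $n=2$ \cite{RS} and $H_n/H_{n-1}$ \cite{GS}. For recent work on
nonconvex solutions with smooth boundary see \cite{MY,Wa}.

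Our first result replaces exterior balls by a scale invariant condition. For
$0<\theta<\pi/2$ we say that a bounded domain satisfies $(E_\theta)$ if there
is $b>0$ such that, for all $p\in\partial\Omega$ and $0<r\leq\diam\Omega$, some
point $x$ satisfies
\[
br\leq|x-p|\leq r,\qquad B(x,|x-p|\sin\theta)\cap\Omega=\emptyset.
\]
This allows fractal boundaries. It follows from the uniform exterior cone
condition with half-angle $\theta$, so it holds for domains with Lipschitz
constant $\cot\theta$. Domains of class $C^1$, and those of \cite{GSX}, satisfy
it for every $\theta$.

\begin{theorem}\label{A}
Let $\Omega$ be a bounded domain satisfying $(E_\theta)$ and let
$\cos\theta<\sigma<1$. Then there is a solution over $\Omega$ which is the
graph of a function $u\in C^\infty(\Omega)\cap C^{0,1}(\ol\Omega)$, with $u=0$
on $\partial\Omega$, $u^2\in C^{1,1}(\ol\Omega)$ and, for some constant
$\Lambda$,
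\begin{equation}\label{est}
\Lambda^{-1}\leq\kappa_i\leq\Lambda,\qquad |Du|+u|D^2u|\leq\Lambda .
\end{equation}
If $\Omega$ is of class $C^1$ this holds for all $\sigma\in(0,1)$, and moreover
$u\in C^1(\ol\Omega)$ with $\sqrt{1+|Du|^2}=1/\sigma$ on $\partial\Omega$.
\end{theorem}

We do not assert the interior bound $\sqrt{1+|Du|^2}\leq1/\sigma$ stated in
\cite{GSS}; the lemma on which it rests was corrected in \cite{GS}.

Unlike the condition $\sigma^2>\frac18$, the restriction $\sigma>\cos\theta$
cannot be removed. Consider
\[
\Omega_\theta=\{(x',x_n)\in\bfR^n:(|x'|-\cos\theta)^2+x_n^2<1\}.
\]
Its boundary is a topological sphere, smooth except at two conical points, and
it satisfies the uniform exterior cone condition with half-angle $\theta$.

\begin{theorem}\label{B}
{\rm(i)} Fix $f$ and $\sigma$. If there is a solution over $\Omega_\theta$,
then there is a solution satisfying \eqref{est} over every bounded domain with
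the uniform exterior cone condition of half-angle $\theta$.

{\rm(ii)} Let $f=H_n^{1/n}$. For each $n\geq3$ there is no solution over
$\Omega_\theta$ when $\sigma$ is small. For each $\sigma<\cos\theta$ there is
none when $n$ is large.

{\rm(iii)} Let $n\geq2$ and $\sigma<\frac{n-1}{n}\cos\theta$. There is no
solution over $\Omega_\theta$ for $f=H_1^{1-\epsilon}H_n^{\epsilon/n}$ when
$\epsilon>0$ is small.
\end{theorem}

Thus $\cos\theta$ is the best constant independent of $n$, even for Gauss
curvature. In a fixed dimension it is optimal up to the factor $1-\frac1n$. For
fixed $n$ and $f$ the exact range under the cone condition is that of the
single domain $\Omega_\theta$, though we do not have a closed formula for it.

We next decide when all hypotheses on the domain can be dropped. Set
\[
\tau(t)=f(t,t^{-1},\dots,t^{-1}),\qquad \sigma_f=\inf_{0<t\leq1}\tau(t).
\]

\begin{theorem}\label{C}
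For given $f$ and $\sigma\in(0,1)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\tau(t)\leq\sigma$ for some $t\in(0,1)$.
\item[(b)] There is a solution over every domain $\Omega\subsetneq\bfR^n$.
\item[(c)] There is a solution with bounded principal curvatures over every
bounded domain.
\item[(d)] There is a solution over every smooth bounded domain, with a bound
for the principal curvatures independent of the domain.
\end{enumerate}
When they hold, every domain $\Omega\subsetneq\bfR^n$ has a solution which is a
graph satisfying \eqref{est}, with $\Lambda$ depending only on $n$, $f$ and
$\sigma$.
\end{theorem}

For example, (a) holds for all $\sigma$ if
$f=(\frac1n\sum\kappa_i^{-p})^{-1/p}$ with $p>0$, or if
$f=(H_n/H_{n-1})^aH_1^{1-a}$ with $\frac12<a\leq1$.

The solution is known to be unique when $\Omega$ is mean convex or strictly
starshaped \cite{GSX}, and when $\sum f_i>\sum f_i\kappa_i^2$ on $\{f<1\}$
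\cite{GS}. Those papers leave the general case open. The answer is negative.

\begin{theorem}\label{D}
Suppose that $\sigma_f<1$ and that $\tau(t)\to\infty$ as $t\to0$. Then there is
$\sigma_1\in(\sigma_f,1)$ with the following property. For each $m\geq1$ there
is a smooth bounded domain, a ball with $m$ balls removed, which has at least
$2^m$ solutions satisfying \eqref{est} for every
$\sigma\in[\sigma_f,\sigma_1)$.

For each $n\geq2$ and $\sigma\in(0,1)$ there is $a\in(0,1)$ such that
\begin{equation}\label{fa}
f=(1-a)\frac{H_n}{H_{n-1}}+a\,(H_1H_n)^{\frac1{n+1}}
\end{equation}
satisfies these hypotheses with $\sigma_f=\sigma$.
\end{theorem}

The functions in \eqref{fa} and in Theorem~\ref{B}(ii),(iii) tend to infinity
with each $\kappa_i$, so they also satisfy the growth condition of \cite{GSS}.
For minimal surfaces nonuniqueness is well known; see \cite{HLS} and the
references there.

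Section 2 collects identities and comparison arguments, and Section 3 gives a
curvature estimate away from the convex hull of $E$. In Section 4 we construct
solutions between barriers as limits of closed hypersurfaces, so that no
boundary estimates are needed. The plan of producing a convex set first and
excluding its singular faces afterwards is in the spirit of \cite{Sm}. The
existence, nonexistence and nonuniqueness statements are proved in Sections 5,
6 and 7.

\section{Formulas and barriers}

\subsection{Convex bodies}
We write $d$ for hyperbolic distance, $N_r(O)$ for the closed $r$-neighborhood
of a set $O$, and
\[ \rho=\operatorname{artanh}\sigma . \]
If $O$ is convex, so is $N_r(O)$, and both have the same ideal boundary. The
convex hull in $\bfH^{n+1}$ of a closed set $E'$ at infinity is $\cH(E')$, and
$\cH=\cH(E)$. Convergence of convex sets means Hausdorff convergence of their
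closures in the Klein model.

For a closed round ball $B$ at infinity, $T_B=N_\rho(\cH(B))$ is bounded by an
equidistant sphere with all principal curvatures equal to $\sigma$. The tube
about a geodesic $\gamma$ has principal curvatures
$\tanh r,\coth r,\dots,\coth r$, so
\begin{equation}\label{tube}
f[N_r(\gamma)]=\tau(\tanh r).
\end{equation}
The distance from $(p,h)$ to the hemisphere over $B(a,R)$, for a point outside
that hemisphere, is given by
\begin{equation}\label{hemi}
\sinh d=\frac{|p-a|^2+h^2-R^2}{2Rh}.
\end{equation}
If two nested bodies touch at a point where both are smooth and strictly
convex, the value of $f$ there is at least as large for the inner one as for
the outer one.

\begin{lemma}\label{bar}
{\rm(i)} If $C$ is a regular body, then
$\cH(\partial_\infty C)\subset\inte C$.

{\rm(ii)} Let $C$ be a body and $O\neq\emptyset$ a closed convex set with
$\partial_\infty C\subset\partial_\infty O$. If $\partial C\setminus O$ is
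smooth and locally strictly convex with $f\leq\sigma$, then
$C\subset N_\rho(O)$.

{\rm(iii)} If $C$ is a regular body with $f[C]\geq\sigma$ and
$B\subset\partial_\infty C$ is a closed round ball, then $T_B\subset C$.
\end{lemma}

\begin{proof}
(i) In the Klein model a point of the hull is a convex combination of ideal
points. It therefore lies on an open segment contained in $C$, which is
impossible for a point of $\partial C$.

(ii) Suppose that $X\in C$ and $d(X,O)>\rho$. Take a hyperplane $P$ orthogonal
to the shortest segment from $O$ to $X$ at an interior point, with
$d(X,P)>\rho$. The part of $C$ beyond $P$ has no ideal points, so it is
compact. At its farthest point from $P$ it touches an equidistant sphere from
inside, and there $f>\tanh\rho=\sigma$, a contradiction.

(iii) Let $B'\subset\inte B$ be a closed round ball. As $\partial C$ misses
$\cH(B)$, the function $d(\cdot,\cH(B'))$ is proper on $\partial C$ and has a
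minimum $r>0$. Then $N_r(\cH(B'))$ touches $\partial C$ from inside, so
$\tanh r\geq\sigma$. Now let $B'$ increase to $B$.
\end{proof}

\begin{lemma}\label{visc}
Let regular bodies $C_j$ converge to a closed convex set $C$, let $T$ be a
regular body, and let $X_0\in\partial T\cap\partial C$.

{\rm(i)} If $T\subset C$ and $f[C_j]\geq\sigma$, then $f[T](X_0)\geq\sigma$.

{\rm(ii)} If $C\subset T$ and $f[C_j]\leq\sigma$, then $f[T](X_0)\leq\sigma$.
\end{lemma}

\begin{proof}
Write $T=\{\Phi\leq0\}$, with $\nabla\Phi\neq0$, in a small closed ball $U$
about $X_0$. In case (i) minimize $\Phi+d(\cdot,X_0)^4$ over
$U\setminus\inte C_j$. In case (ii) maximize $\Phi-d(\cdot,X_0)^4$ over
$U\cap C_j$. The extremal points tend to $X_0$. For large $j$ they lie on
$\partial C_j$, and a level set of the test function touches $\partial C_j$
there, from inside in case (i) and from outside in case (ii). The curvatures of
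these level sets tend to those of $\partial T$ at $X_0$.
\end{proof}

\subsection{Identities on a hypersurface}
Here we use the hyperboloid $\langle X,X\rangle=-1$ in Minkowski space. Let
$\Sigma$ be locally strictly convex, with outward unit normal $\vn$, second
fundamental form $h_{ij}$, and $F(h_{ij})=f(\kappa)=\psi$. Put
$\cL=F^{ij}\nabla_{ij}$. In an orthonormal frame,
$\nabla_{ij}X=\delta_{ij}X-h_{ij}\vn$ and $\nabla_i\vn=h_{ij}e_j$. Since
$\sum f_i\kappa_i=\psi$, the Codazzi equations give
\begin{equation}\label{LX}
\cL X=X\sum f_i-\psi\vn,\qquad
\cL\vn=\nabla\psi+\psi X-\vn\sum f_i\kappa_i^2 .
\end{equation}
At a point where $h_{ij}$ is diagonal we have
$h_{11ii}=h_{ii11}+(\kappa_1\kappa_i-1)(\kappa_1-\kappa_i)$, and hence
\begin{equation}\label{simons}
F^{ii}h_{11ii}=\nabla_{11}\psi-F^{ij,kl}h_{ij1}h_{kl1}
+\psi(1+\kappa_1^2)-\kappa_1\sum f_i(1+\kappa_i^2).
\end{equation}
Let $\kappa_1$ be the largest curvature. Then $f_i\geq f_1$, with equality if
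$\kappa_i=\kappa_1$. The inequality of Andrews \cite{An} and Gerhardt
\cite{Ge}, together with $\kappa_i>0$, gives
\begin{equation}\label{AG}
-F^{ij,kl}h_{ij1}h_{kl1}
\geq2\sum_{\kappa_i<\kappa_1}\frac{f_i-f_1}{\kappa_1-\kappa_i}h_{11i}^2
\geq\frac2{\kappa_1}\sum(f_i-f_1)h_{11i}^2 .
\end{equation}

\section{Interior estimates for second derivatives}

The following estimate is of Pogorelov type. Its proof adapts the method of
Sheng, Urbas and Wang \cite{SUW}, which is also used in \cite{GSS,GSX}.

\begin{proposition}\label{pog}
Let $C\supset N_r(o)$ be a body and $\eta=\langle X,a\rangle$ a linear
function, and suppose that $\Sigma_+=\partial C\cap\{\eta>0\}$ lies in
$N_R(o)$. Assume that near $\ol{\Sigma}_+$ the boundary is smooth and locally
strictly convex with $f(\kappa)=\psi(X)>0$. Then
\[ \eta^4\kappa_{\max}\leq\Lambda\quad\text{on }\Sigma_+, \]
where $\Lambda$ depends only on $n$, $r$, $R$, $\|\eta\|_{C^1(N_R(o))}$,
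$\inf\psi$ and $\|\psi\|_{C^2}$.
\end{proposition}

\begin{proof}
The function $v=-\langle\vn,o\rangle$ is the hyperbolic sine of the distance
from $o$ to the tangent hyperplane, so $\sinh r\leq v\leq\sinh R$. We work at a
maximum point of $\eta^4\kappa_{\max}/v$ in $\Sigma_+$, with a principal frame
extended by parallel transport along radial geodesics. We may assume
$\kappa_1=\kappa_{\max}\geq1$. Put
\[ p_i=\frac{h_{11i}}{\kappa_1},\qquad q_i=\frac{v_i}{v},\qquad
s_i=\frac{\eta_i}{\eta}. \]
Then $|q_i|\leq\Lambda\kappa_1$ and $|s_i|\leq\Lambda/\eta$. The function
$W=\log h_{11}+4\log\eta-\log v$ has a local maximum, so $p_i=q_i-4s_i$ and
$\cL W\leq0$. Insert \eqref{LX}--\eqref{AG} and
$|\nabla_{11}\psi|\leq\Lambda\kappa_1$. The terms $\sum f_i\kappa_i^2$ cancel,
leaving
\begin{equation}\label{max}
0\geq\psi\kappa_1-\frac\Lambda\eta+3\sum f_i+\sum J_i,
\end{equation}
where $J_i=2(f_i-f_1)p_i^2+f_i(q_i^2-p_i^2-4s_i^2)$.

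If $f_i\geq4f_1$, then
\[ J_i\geq f_i\Big(\frac12p_i^2+q_i^2-\frac14(p_i-q_i)^2\Big)\geq0 . \]
Otherwise $f_i<4f_1\leq4\psi/\kappa_1$, and
\[ J_i\geq f_i(8q_is_i-20s_i^2)
\geq-\frac\Lambda\eta-\frac{\Lambda}{\kappa_1\eta^2}. \]
Thus \eqref{max} yields $(\eta\kappa_1)^2\leq\Lambda(\eta\kappa_1+1)$. This
bounds $\eta\kappa_1$ at the maximum point, and with it the maximum of
$\eta^4\kappa_{\max}/v$.
\end{proof}

\begin{corollary}\label{loc}
Let $O\neq\emptyset$ be closed and convex. Let $C\subset N_L(O)$ be a body such
that $\partial C\setminus O$ is smooth and locally strictly convex with
$f=\sigma$. Suppose that $X_0\in\partial C$, $d(X_0,O)\geq\delta>0$, and $C$
contains a ball of radius $\delta$ centered within distance $L$ of $X_0$. Then
$\kappa_{\max}(X_0)$ is bounded in terms of $n$, $\delta$, $L$ and a positive
lower bound for $\sigma$.
\end{corollary}

\begin{proof}
Let $Y$ be the point of $O$ nearest to $X_0$, and $a$ the unit vector at $Y$
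pointing to $X_0$. Then $\langle X,a\rangle\leq0$ on $O$ and
$\langle X,a\rangle\leq\sinh L$ on $C$. Since
$\cosh d(X,Y)=-\langle X,Y\rangle$, the function
\[ \eta=\langle X,a\rangle-\tanh(\delta/2)\cosh d(X,Y) \]
is linear. The set $C\cap\{\eta\geq0\}$ misses $O$, and on it
$\cosh d(X,Y)\leq\sinh L\coth(\delta/2)$. As $\eta(X_0)\geq\tanh(\delta/2)$,
Proposition~\ref{pog} gives the bound.
\end{proof}

Since $f=0$ on $\partial K$, an upper bound for $\kappa$ and a positive lower
bound for $f(\kappa)$ confine $\kappa$ to a compact subset of $K$. Moreover,
boundaries of bodies containing a fixed ball are radial graphs with locally
uniform gradient bounds. The Evans--Krylov and Schauder estimates \cite{GT}
then control all derivatives. Combined with Corollary~\ref{loc} and Blaschke's
selection theorem, this proves the following.

\begin{corollary}\label{cpt}
Let $O\neq\emptyset$ be closed and convex, and let the bodies
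$C_j\subset N_L(O)$ contain a fixed ball. Suppose that
$\partial C_j\setminus N_{1/j}(O)$ is smooth and locally strictly convex with
$f=\sigma_j$, where $\sigma_j\to\sigma\in(0,1)$. Then a subsequence converges
to a body $C$ such that $\partial C\setminus O$ is smooth and locally strictly
convex with $f=\sigma$.
\end{corollary}

\section{Solutions between barriers}

\subsection{Closed hypersurfaces}
Existence results for closed hypersurfaces between barriers go back to Gerhardt
\cite{Ge}; see also \cite{JL}. We prove the version needed here using the
degree of Y.~Y.~Li \cite{Li}. This integer is defined for a second order
operator which is elliptic on the closure of a bounded open subset of
$C^{4,\alpha}(\bfS^n)$ and has no zero on its boundary. It is invariant under
homotopies of such operators and vanishes if there is no zero. It equals $\pm1$
if there is exactly one zero and the linearization there is invertible.

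\begin{proposition}\label{closed}
Let $A,D_1,\dots,D_m$ be regular bodies such that $D=\bigcap D_i$ is compact
and $A\subset\inte D$. Let $\psi>0$ be smooth, with $\psi>f[A]$ on $\partial A$
and $\psi<f[D_i]$ on $D\cap\partial D_i$. Then there is a regular body $C$ with
$A\subset C\subset D$ and $f[C]=\psi$.
\end{proposition}

\begin{proof}
Let $r=d(\cdot,A)$, and let $\phi(X)$ be the value of $f$ at $X$ for the level
set of $r$ through $X$. These functions are smooth on
$\bfH^{n+1}\setminus\inte A$, and $\phi>0$. Fix $0<r_0<d(A,\partial D)$ and set
\[ \psi_t=t\psi+(1-t)\phi\,e^{M(r_0-r)},\qquad 0\leq t\leq1 . \]
For $M>0$ large, each $\psi_t$ satisfies the same strict inequalities as
$\psi$.

Consider regular bodies with $A\subset C\subset D$ and $f[C]=\psi_t$, written
as radial graphs about a point $o\in\inte A$. By comparison, $\partial C$
touches neither $\partial A$ nor $\partial D$. Proposition~\ref{pog} with
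$\eta=\cosh d(\cdot,o)$ bounds the curvatures. Hence, for a constant $\Lambda$
independent of $t$, we have $\Lambda^{-1}<\kappa_i<\Lambda$, and the
$C^{4,\alpha}$ norm of the radial function is less than $\Lambda$. The graphs
strictly between $\partial A$ and $\partial D$ which satisfy these bounds form
a bounded open set, on which the degree of $f[C]-\psi_t$ is defined and
independent of $t$.

Let $t=0$. At a maximum of $r$ on $\partial C$ we have $f[C]\geq\phi$, so
$r\leq r_0$. At a minimum we find likewise $r\geq r_0$. Thus $N_{r_0}(A)$ is
the only zero. Under a normal variation $w\vn$ of its boundary, $f$ varies by
$-\cL w+w\sum f_i(1-\kappa_i^2)$, while $\phi$ varies by
$w\sum f_i(1-\kappa_i^2)$. The linearization is therefore $-\cL+M\phi$, which
is invertible. The degree is $\pm1$, so there is a zero for $t=1$.
\end{proof}

\subsection{Complete hypersurfaces}
A \emph{subsolution} is a regular body $T$ with $\partial_\infty T\subset E$
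and $f[T]\leq\sigma$. A \emph{generalized solution} is a body $C$ with
$\partial_\infty C=E$ such that $\partial C\setminus\cH$ is smooth and locally
strictly convex with $f=\sigma$. By Lemma~\ref{bar} a generalized solution
satisfies
\begin{equation}\label{sand}
\cH\subset C\subset N_\rho(\cH),
\end{equation}
and it is a solution if and only if $\cH\subset\inte C$.

\begin{theorem}\label{perron}
Let $\cT$ be a nonempty family of subsolutions. Let $D_1,\dots,D_m$, $m\geq0$,
be regular bodies with $E\subset\partial_\infty D_i$, $\inf f[D_i]>\sigma$, and
$T\subset\inte D_i$ for all $T\in\cT$. Then there is a generalized solution
which contains every $T\in\cT$ and is contained in every $D_i$.
\end{theorem}

\begin{proof}
Suppose first that $\cT$ is finite, and fix $\sigma'\in(\sigma,1)$ smaller than
each $\inf f[D_i]$. Let $O$ be the convex hull of $\cH$ and the members of
$\cT$. In the closed Klein ball, $E\cup\bigcup T$ is compact, and so is its
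convex hull. Hence $O$ is closed and $\partial_\infty O=E$. A point of
$O\setminus\cH$ is a convex combination which gives positive weight to a point
of some $T$. Consequently, for any body $C\supset\cH$,
\begin{equation}\label{star}
T\subset\inte C\ \text{ for all }T\in\cT\quad\Longrightarrow\quad
O\setminus\cH\subset\inte C .
\end{equation}
With Lemma~\ref{bar}(i) this shows that $O\subset\inte D_i$.

Fix $o\in\inte O$. Let $U_j$ be an open metric neighborhood of $O\cap N_j(o)$,
of radius less than $1/j$, whose closure lies in each $\inte D_i$. Euclidean
approximation of convex bodies in the Klein model gives a regular body $A_j$
with $O\cap N_j(o)\subset A_j\subset U_j$. Choose a smooth $\psi_j\geq\sigma'$
which equals $\sigma'$ outside $U_j$ and exceeds $f[A_j]$ on $\partial A_j$.
Geodesic spheres have curvature greater than $1$, so
Proposition~\ref{closed} applies with outer barriers $D_1,\dots,D_m$ and
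$N_{j+2}(o)$. We obtain regular bodies $C_j\supset A_j$ with $f[C_j]=\psi_j$.

By Lemma~\ref{bar}(ii), $C_j\subset N_{\rho'}(\ol U_j)$, where
$\tanh\rho'=\sigma'$. By Corollary~\ref{cpt} a subsequence converges to a body
$C'$ with $O\subset C'\subset N_{\rho'}(O)$, whose boundary satisfies
$f=\sigma'$ outside $O$. Since $f[C_j]\geq\sigma'>\sigma$,
Lemma~\ref{visc}(i) shows that each $T$ lies in $\inte C'$. By \eqref{star},
$\partial C'\setminus O=\partial C'\setminus\cH$. Thus $C'$ is a generalized
solution for $\sigma'$ with the required inclusions.

In general, choose $T_1,T_2,\ldots\in\cT$ whose interiors cover those of all
members of $\cT$. Apply the above to $\{T_1,\dots,T_k\}$ and
$\sigma_k'\downarrow\sigma$. By \eqref{sand} and Corollary~\ref{cpt} with
$O=\cH$, a subsequence of the resulting bodies converges to the desired
generalized solution.
\end{proof}

\begin{corollary}\label{largest}
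If there is a subsolution with ideal boundary $E$, then there is a largest
solution over $\Omega$. It is invariant under all isometries preserving $E$.
\end{corollary}

\begin{proof}
Take for $\cT$ the family of all subsolutions, and use Lemma~\ref{bar}(i).
\end{proof}

In particular, solvability for one value of $\sigma$ implies solvability for
all larger values in $(0,1)$.

\section{Existence: proof of Theorems \ref{A} and \ref{B}(i)}

It remains to separate $\partial C$ from $\cH$. For this it suffices that $C$
contain enough balls above $\partial\Omega$.

\begin{lemma}\label{gap}
Let $C$ be a generalized solution over $\Omega\subsetneq\bfR^n$, and let
$\epsilon,b>0$. Suppose that for each $p\in\partial\Omega\subset\bfR^n$ and
each finite $r\in(0,\diam\Omega]$ there is $h\in[br,r]$ with
$N_\epsilon((p,h))\subset C$. Then $\partial C$ is a solution. It is the graph
of a function $u$ which vanishes on $\partial\Omega$ and satisfies \eqref{est}
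with $\Lambda=\Lambda(n,f,\sigma,\epsilon,b)$. Both $u$ and $D(u^2)$ are
Lipschitz on $\ol\Omega$.
\end{lemma}

\begin{proof}
We may assume $\sinh\epsilon\leq1$. The vertical projection of $C$ is all of
$\bfR^n$. If $\Omega$ is bounded this is already true of $\cH$, and otherwise
we let $r\to\infty$ in the hypothesis. So every supporting hyperplane $P$ of
$C$ is the hemisphere over a ball $B(a,R)\subset\Omega$, with $C$ outside it.

Let $R'=\dist(a,\partial\Omega)=|a-p|$, where $p\in\partial\Omega$. Choose $h$
as in the hypothesis with $r=R\sinh\epsilon$. The point $(p,h)$ has distance at
least $\epsilon$ from $P$, so \eqref{hemi} gives
\[ R'^2-R^2\geq h(2R\sinh\epsilon-h)\geq bR^2\sinh^2\epsilon . \]
That is, $R'\geq e^\delta R$ with $e^{2\delta}=1+b\sinh^2\epsilon$. Now $\cH$
lies outside the hemisphere over $B(a,R')$, whose distance from $P$ is
$\log(R'/R)$. As $P$ was arbitrary,
\[ N_\delta(\cH)\subset C\subset N_\rho(\cH). \]
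Hence $C$ is a solution, and Corollary~\ref{loc} gives the curvature bounds.

Since $\infty\in E$, the body $C$ contains the vertical ray above each of its
points. The vertical lines over $\bfR^n\setminus\Omega$ lie in
$\cH\subset\inte C$, and no tangent hyperplane is vertical. Therefore
$\partial C$ is the graph of a smooth function $u>0$ on $\Omega$ which tends to
zero at $\partial\Omega$. By \eqref{sand},
$u(x)\geq e^{-\rho}\dist(x,\partial\Omega)$. If $P$ is tangent at $(x,u(x))$,
then $\dist(x,\partial\Omega)\geq R'-R\geq\delta R$, so
\[ \sqrt{1+|Du|^2}=R/u\leq e^\rho/\delta . \]
The Euclidean principal curvatures $\kappa_i^E$ satisfy
$\kappa_i=u\kappa_i^E+(1+|Du|^2)^{-1/2}$, and this bounds $u|D^2u|$. Finally,
$u$ and $D(u^2)$ vanish on $\partial\Omega$ and have bounded derivatives in
$\Omega$, so their extensions by zero are Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
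By Theorem~\ref{perron} there is a generalized solution $C$ containing $T_B$
for every closed round ball $B\subset E$. Let $p,x$ be as in $(E_\theta)$ and
put $h=|x-p|\cos\theta$. By \eqref{hemi}, the distance $d_0$ from $(p,h)$ to
the hemisphere over $B(x,|x-p|\sin\theta)$ satisfies $\sinh d_0=\cot\theta$.
Thus $\tanh d_0=\cos\theta<\sigma$, and $C$ contains the ball of radius
$\rho-d_0>0$ about $(p,h)$. Lemma~\ref{gap} gives the first assertion.

Now let $\Omega$ be of class $C^1$, and let $x_j\in\Omega$ tend to
$p\in\partial\Omega$, where the inner unit normal is $e$. Let $p_j$ be a
boundary point nearest to $x_j$, and put
\[ t_j=|x_j-p_j|,\qquad u_j(x)=t_j^{-1}u(p_j+t_jx). \]
Then $(x_j-p_j)/t_j\to e$. For large $j$, the domain of $u_j$ contains any
given closed ball in $\{x\cdot e>0\}$ and misses any given closed ball in
$\{x\cdot e<0\}$. By \eqref{sand} and the inclusions $T_B\subset C$, the
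rescaled bodies converge to
\[ N_\rho(\{x\cdot e\leq0\})=\{x\cdot e\leq x_{n+1}\sinh\rho\}. \]
So $u_j\to x\cdot e/\sinh\rho$ near $e$, and by \eqref{est} the convergence is
in $C^1$. Hence $Du(x_j)\to e/\sinh\rho$. This proves $u\in C^1(\ol\Omega)$ and
$\sqrt{1+|Du|^2}=\coth\rho=1/\sigma$ on $\partial\Omega$.
\end{proof}

From now on $\gamma$ is the vertical geodesic over the origin, and
$V=\{x:x_n\geq|x|\cos\theta\}$. The domain $\Omega_\theta$ is the union of the
unit balls centered at the points $(x',0)$ with $|x'|=\cos\theta$. Their
boundaries all pass through $(0,\pm\sin\theta)$. An inversion at one of these
two points turns the balls into half-spaces and shows that $\Omega_\theta$ is
M\"obius equivalent to $\bfR^n\setminus V$. By Corollary~\ref{largest}, if
there is a solution over $\Omega_\theta$, then there is a \emph{dilation
invariant} solution $C_V$ over $\bfR^n\setminus V$. By Lemma~\ref{bar}(i),
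$\gamma\subset\inte C_V$.

\begin{proof}[Proof of Theorem \ref{B}(i)]
By dilation invariance, $C_V\supset N_{2\epsilon}(\gamma)$ for some
$\epsilon>0$. An inversion centered on the negative $x_n$-axis maps
$V\cup\{\infty\}$ onto a compact convex spindle. This lies in its tangent cone
at either vertex, and that cone has half-angle $\theta$. So for each
$p\in\partial\Omega$, the set $E$ contains a similar spindle of fixed size with
vertices $p$ and $p'$. The corresponding image of $C_V$ is a subsolution
containing the $2\epsilon$-neighborhood of the geodesic $pp'$. It therefore
contains $N_\epsilon((p,h))$ for all $h\leq h_0$, with $h_0>0$ independent of
$p$. Apply Theorem~\ref{perron} and Lemma~\ref{gap}.
\end{proof}

\section{Nonexistence: proof of Theorems \ref{C} and \ref{B}(ii),(iii)}

\subsection{Tubes}

\begin{proof}[Proof of Theorem \ref{C}]
Assume (a), and write $t=\tanh\epsilon$. By \eqref{tube}, the tubes of radius
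$\epsilon$ about the vertical geodesics over $\partial\Omega$ are subsolutions.
Theorem~\ref{perron} and Lemma~\ref{gap} with $b=1$ give the last assertion of
the theorem, and hence (b), (c) and (d).

Conversely, each of (b), (c), (d) provides solutions $C_j$ over domains
$\Omega_j$ with
\[ \{1/j<|x|<j\}\subset\Omega_j\subset\bfR^n\setminus\{0\}. \]
In case (b) take a fixed solution over $\bfR^n\setminus\{0\}$. In case (c)
dilate a solution over the punctured unit ball, and in case (d) use the annuli
themselves. In the last two cases the curvatures are bounded uniformly in $j$.
By \eqref{sand}, a subsequence converges to a closed convex set $C$ with
$\gamma\subset C\subset N_\rho(\gamma)$.

We claim that $C\neq\gamma$. This is clear in case (b). In the other cases, if
$C=\gamma$, there are points of $\partial C_j$ converging to a point of
$\gamma$. About these points $\partial C_j$ contains graphs over tangent discs
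of fixed radius, with uniform $C^2$ bounds. A limit of these graphs is an
$n$-dimensional disc in $\gamma$, which is impossible as $n\geq2$.

Thus $r=\sup_Cd(\cdot,\gamma)$ lies in $(0,\rho]$. Take a maximizing sequence,
and move its points to the unit hemisphere by dilations. A subsequence of the
dilates of $C$ converges to a set $C'\subset N_r(\gamma)$ which meets
$\partial N_r(\gamma)$. By a diagonal argument, $C'$ is a limit of dilates of
the $C_j$. Lemma~\ref{visc}(ii) and \eqref{tube} give
$\tau(\tanh r)\leq\sigma$, which is (a).
\end{proof}

\subsection{Conical points}
We use a barrier which is singular along $\gamma$, in the manner of Pogorelov's
example for the Monge--Amp\`ere equation \cite{Po}. Put $z=x/x_{n+1}$. The
components of $z$ are orthonormal spacelike coordinates on the hyperboloid. So,
with $g$ and $\bar\nabla$ the metric and connection of $\bfH^{n+1}$, we have
$\bar\nabla^2z_i=z_ig$ and
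$g(\bar\nabla z_i,\bar\nabla z_j)=\delta_{ij}+z_iz_j$. For a function $\Phi(z)$
and $q=z\cdot D\Phi$ it follows that
\begin{equation}\label{hess}
\bar\nabla^2\Phi=q\,g+\Phi_{ij}\,dz_i\,dz_j,\qquad
G^2:=|\bar\nabla\Phi|^2=|D\Phi|^2+q^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}(ii),(iii)]
Suppose there is a solution over $\Omega_\theta$, and let $C_V$ be as in
Section 5. Fix $c,\delta>0$ with $c+\delta<\cos\theta$. Fix a convex function
$\zeta$ on $[0,\infty)$, smooth for $s>0$, with $0\leq\zeta'\leq1$ and
$\zeta(s)=s^{5/4}$ on some interval $[0,s_0]$, $0<s_0\leq1$. With $s=|z|$ and
$y=\sqrt{1+s^2}$, define
\[ \Phi=\chi(s)-z_n,\qquad \chi(s)=c(y-1)+\delta\zeta(s). \]

If $\omega$ is a unit vector with $\omega\cdot x\leq0$ on $V$, then
\eqref{sand} gives $\omega\cdot z\leq\sinh\rho$ on $C_V$. Hence
$\dist(z,V)\leq\sinh\rho$, and so $z_n\geq s\cos\theta-2\sinh\rho$, on $C_V$.
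As $\chi\leq(c+\delta)s$, we see that $\Phi\to-\infty$ on $C_V$ as
$s\to\infty$. By dilation invariance, $\Phi$ attains a maximum on $C_V$. This
maximum is positive because $\gamma\subset\inte C_V$.

We compute at a maximum point. There $s>0$, and $q=s\chi'-z_n=s\chi'-\chi+\Phi$
satisfies
\begin{equation}\label{q}
c(1-1/y)+\delta(s\zeta'-\zeta)<q\leq2s .
\end{equation}
In particular $G>0$, so the point lies on $\partial C_V$. Also
$Q:=q+c/y\geq c$. By \eqref{hess} and \eqref{q},
\[ G^2=1-\chi'^2+\frac{2q\chi'}{s}+q^2\leq1-c^2+4\delta+Q^2, \]
and therefore
\[ Q/G\geq c_1:=c/\sqrt{1+4\delta}. \]

The form $\bar\nabla^2\Phi$ has the eigenvalue $q$ in the direction of the
dilation field, which is tangent to the level set of $\Phi$. On the orthogonal
complement its eigenvalues are
\[ q+y^2\chi''=Q+\delta y^2\zeta''\qquad\text{and}\qquad
q+\chi'/s=Q+\delta\zeta'/s . \]
So the principal curvatures $\lambda_i$ of the level set satisfy
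\begin{equation}\label{far}
\lambda_1=q/G\geq c_1(1-1/y),\qquad \lambda_2,\dots,\lambda_n\geq c_1 .
\end{equation}
If $s\leq s_0$, then $G\leq3$, and with $c_2=\delta/12$ we also have
\begin{equation}\label{near}
\lambda_1\geq c_2s^{5/4},\qquad \lambda_2,\dots,\lambda_n\geq c_2s^{-3/4}.
\end{equation}
Since $C_V$ touches the level set from inside, $\sigma\geq f(\lambda)$. Note
that $c$ and $\delta$ can be chosen, independently of $n$, to make $c_1$ as
close to $\cos\theta$ as we wish.

(ii) If $n\geq3$, then \eqref{far} and \eqref{near} give
$\lambda_1\lambda_2\lambda_3\geq c_3$, where $c_3>0$ depends only on $c$,
$\delta$ and $s_0$. For Gauss curvature it follows that
\[ \sigma^n\geq c_3\,c_1^{\,n-3}. \]
This fails for fixed $n$ and small $\sigma$, and also for fixed $\sigma<c_1$
and large $n$.

(iii) Arrange that $\frac{n-1}nc_1>\sigma$, and let $\epsilon\leq\frac14$. If
$s\leq s_0$, then \eqref{near} and $H_n^{1/n}\geq\min\lambda_i$ give
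\[ 1>f(\lambda)\geq\big(\tfrac12c_2s^{-3/4}\big)^{1-\epsilon}
\big(c_2s^{5/4}\big)^\epsilon\geq\tfrac12c_2s^{-1/4}. \]
So in all cases $s$ has a positive lower bound independent of $\epsilon$. By
\eqref{far}, $\min\lambda_i\geq c_4$ with $c_4>0$ independent of $\epsilon$.
Thus $\sigma\geq(\frac{n-1}nc_1)^{1-\epsilon}c_4^\epsilon$, which fails for
small $\epsilon$.
\end{proof}

\section{Nonuniqueness: proof of Theorem \ref{D}}

Under the hypotheses of the theorem, $\tau$ attains its minimum $\sigma_f$ at a
point $\tanh r_0\in(0,1)$. Since $\tau(t)\geq t$, we have
$\tanh r_0\leq\sigma_f$. Fix $r_1\in(0,r_0)$ with $\tau(\tanh r_1)>\sigma_f$.
We construct a rotational outer barrier whose neck is thinner than the
subsolution $N_{r_0}(\gamma)$.

\begin{lemma}\label{neck}
There are $\sigma_1\in(\sigma_f,1)$, $R>1$ and a regular body $D\supset\gamma$
such that $f[D]=\sigma_1$, $d(\gamma,\partial D)=r_1$, and $\partial_\infty D$
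is the complement of the annulus $\{1/R<|x|<R\}$.
\end{lemma}

\begin{proof}
For $\sigma_1\in[\sigma_f,1)$ and $\mu\geq\sigma_1$, define
$\varphi(\mu)\in(0,\sigma_1]$ by $f(\varphi(\mu),\mu,\dots,\mu)=\sigma_1$. By
\eqref{f1} and \eqref{f2}, $\varphi$ is well defined and smooth in
$(\mu,\sigma_1)$. Also $\varphi(\mu)\leq\mu$, with equality only at
$\mu=\sigma_1$. Hence the solution of
\[ \mu'=(\varphi(\mu)-\mu)\coth r,\qquad \mu(r_1)=\coth r_1 \]
exists for all $r\geq r_1$ and decreases to $\sigma_1$. The function
$k=\mu\tanh r$ satisfies
\begin{equation}\label{k}
k(r_1)=1,\qquad k'+k\tanh r=\varphi(\mu).
\end{equation}
We claim that, for $\sigma_1$ close to $\sigma_f$,
\begin{equation}\label{k1}
k'(r_1)<0,\qquad k<1\ \text{ on }(r_1,\infty).
\end{equation}

First let $\sigma_1=\sigma_f$. The choice of $r_1$ gives
$\varphi(\coth r_1)<\tanh r_1$, so $k'(r_1)<0$. As long as $\mu\geq1$, the
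inequality $\tau(1/\mu)\geq\sigma_f$ gives $\varphi(\mu)\leq1/\mu$, and so
$k'\leq(1-k^2)/\mu$. By Gronwall's inequality $k$ cannot return to $1$. Once
$\mu<1$, the inequality $k<1$ is automatic. Now fix $r_2$ with $\mu(r_2)<1$.
By $C^1$ dependence on the parameter, the conditions $k'(r_1)<0$, $k<1$ on
$(r_1,r_2]$ and $\mu(r_2)<1$ persist when $\sigma_1$ is increased slightly.
This proves \eqref{k1}, and we fix such a $\sigma_1>\sigma_f$.

In the coordinates $r=d(\cdot,\gamma)$ and $\xi=\log|(x,x_{n+1})|$, the metric
is $dr^2+\cosh^2r\,d\xi^2+\sinh^2r\,g_{\bfS^{n-1}}$. Define
\[
\Xi(r)=\int_{r_1}^r\frac{k(t)\,dt}{\cosh t\,\sqrt{1-k(t)^2}},\qquad
D=\{r\leq r_1\}\cup\{r>r_1,\ |\xi|\geq\Xi(r)\}.
\]
By \eqref{k1}, $\Xi^2$ is smooth up to $r_1$ and has a simple zero there. So
$r$ is a smooth function of $\xi$ along the neck, and $\partial D$ is smooth.
Its outward unit normal has radial component $k$. Its principal curvatures are
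therefore $k\coth r=\mu$, with multiplicity $n-1$, and
$(k\cosh r)'/\cosh r$, which equals $\varphi(\mu)$ by \eqref{k}. Thus $D$ is
connected and locally strictly convex, hence a regular body, and
$f[D]=\sigma_1$. Since $k\to\sigma_1<1$, the limit $\Xi(\infty)$ is finite. We
take $R=e^{\Xi(\infty)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Choose $p_1,\dots,p_m\in\bfR^n$ at mutual distances greater than $R+1$, and an
open ball $B_0$ containing all the $B(p_i,R)$. Set
\[
\Omega=B_0\setminus\bigcup_i\ol{B}(p_i,1/R),\qquad D_i=D+p_i,\qquad
T_i=N_{r_0}(\gamma+p_i).
\]
Let $\sigma_f\leq\sigma<\sigma_1$. Each $T_i$ is a subsolution, and
$E\subset\partial_\infty D_j$ for every $j$. Lemma~\ref{bar}(iii), applied with
$\sigma_1$ in place of $\sigma$, shows that $T_B\subset\inte D_j$ for every
closed round ball $B\subset\partial_\infty D_j$. If $i\neq j$, then
$\gamma+p_i$ lies in the hull of the round ball
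$\{|x-p_j|\geq R\}\cup\{\infty\}$. As $r_0\leq\rho$, this gives
$T_i\subset\inte D_j$. On the other hand $T_j\not\subset D_j$, because
$r_1<r_0$.

Given $S\subset\{1,\dots,m\}$, apply Theorem~\ref{perron} to the family
\[ \{T_i:i\in S\}\cup\{T_B:B\subset E\} \]
and the outer barriers $D_j$, $j\notin S$. The resulting generalized solution
$C_S$ contains all the $T_B$ with $B\subset E$. By the proof of
Theorem~\ref{A}, it is a solution with all the properties stated there. Since
$T_i\subset C_S$ exactly when $i\in S$, these $2^m$ solutions are distinct.

Finally, let $f$ be given by \eqref{fa}. It is a convex combination of the
harmonic mean and a geometric mean of linear functions, and it satisfies
\eqref{f1} and \eqref{f2}. At $(t,t^{-1},\dots,t^{-1})$, $0<t\leq1$, we have
\[
\frac{H_n}{H_{n-1}}=\frac{nt}{1+(n-1)t^2},\qquad
H_1H_n=\frac{t^2+n-1}{n\,t^{n-1}}\geq1 .
\]
Hence $\tau(t)\to\infty$ as $t\to0$, and $a\leq\sigma_f\leq1$. Moreover
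$\sigma_f\to0$ as $a\to0$. As an infimum of affine functions of $a$,
$\sigma_f$ is concave, and so continuous on $(0,1)$. It therefore takes every
value in $(0,1)$.
\end{proof}

\end{document}
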